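\documentclass[12pt,oneside]{amsart}
\usepackage{amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\const}{\mathrm{const}}
\newcommand{\hf}{\tfrac12}
\allowdisplaybreaks

\title[Integrable Boussinesq type equations]{The complete list of $S$-integrable fourth-order Boussinesq type equations with separant 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hern\'andez Heredero and Sokolov constructed canonical densities for the equations $u_{tt}=u_{xxxx}+f(u,u_x,u_{xx},u_{xxx},u_t,u_{xt})$ and used them to classify two special cases. We solve the classification problem for arbitrary~$f$. Apart from linear equations, the $S$-integrable equations form twelve families, six of which are absent from the earlier lists. Ten families are related to the Boussinesq, Kaup--Broer and Landau--Lifshitz systems and have infinitely many local conservation laws. The other two are triangular and contain an arbitrary function. They satisfy all the canonical conditions but, with one exception, have only finitely many conservation laws.
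\end{abstract}
\maketitle

\section{Introduction}

Complete lists of integrable equations are among the main products of the symmetry approach. The method converts the existence of formal recursion and symplectic operators into a sequence of conservation laws, whose densities are computed from the right hand side. For systems of NLS type these conditions were solved by Mikhailov, Shabat and Yamilov~\cite{MSY}.

We study the same problem for the fourth-order equations of Boussinesq type
\begin{equation}\label{sys}
u_t=v,\qquad v_t=u_4+f(u,u_1,u_2,u_3,v,v_1),
\end{equation}
where $u_i=D^iu$, $v_i=D^iv$ and $D$ is the total $x$-derivative. Homogeneous polynomial equations of second order in time were classified for several orders in~\cite{MNW}, and non-polynomial equations of third order in~\cite{HSS}. Fourth-order equations with a Lagrangian quadratic in $u_t$ were classified up to contact transformations in~\cite{CH}.

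The closest work is that of Hern\'andez Heredero and Sokolov~\cite{HS}, who diagonalised the linearisation of~\eqref{sys} and derived integrability conditions. The first condition is $f_{u_3}=2Dg$, with $g=g(u,u_1,u_2,v)$. They gave lists for $g=g(u)$ and $g=g(u_1)$, and proved that the first list is integrable. The integrability of the second list and the case of a general $g$ were left open.

In this paper we solve both problems. Theorem~\ref{main} lists all $S$-integrable equations~\eqref{sys}, with no assumption on~$f$. In five of its twelve families $g$ depends on~$u_2$. A sixth family has $g=-\log u_1$ and is missing from the second list of~\cite{HS}. Theorems~\ref{suff} and~\ref{tri} show that every listed equation is $S$-integrable, and determine which of them have infinitely many conservation laws.

The main novelty is the completeness of the list, since its non-triangular members are forms of known models. For example, \eqref{B4} extends the Schwarzian Boussinesq equation~\cite{Wei}, \eqref{N2} is a Madelung form of the NLS and derivative NLS equations, and \eqref{N4} corresponds to the trilinear equation of~\cite{MSS}. Systems \eqref{B5} and \eqref{B6} are simply related to systems in~\cite{MSY}. We obtain the densities from formal solutions of the linearised equation, following~\cite{CLL,Wil}. Factorising the linearisation up to a first-order remainder makes them short enough to handle without a computer.

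Section~\ref{s2} contains the integrability conditions. In Section~\ref{s3} we state the classification theorem and split the problem into three cases, which are solved in Sections~\ref{s4}--\ref{s6}. The integrability of the resulting equations is established in Section~\ref{s7}.

\section{Integrability conditions}\label{s2}

All functions are complex analytic, depend on finitely many jet variables but not on $x,t$, and are considered near a generic point. We put
\[
z=u_1,\qquad y=u_2,\qquad \partial=z\partial_u+y\partial_z .
\]
Subscripts $x,t$ denote total derivatives, and numerical subscripts on $u,v,y,p,q,w$ denote $x$-derivatives. We write $X\sim Y$ if $X-Y\in\operatorname{Im}D$; note that $1\not\sim0$. A function $\omega$ is \emph{conserved}, with \emph{flux} $\eta$, if $\omega_t=\eta_x$. Auxiliary letters are redefined in each section.

By \cite[Theorem 1]{HS}, the linearisation of \eqref{sys} is conjugate, by a matrix pseudo-differential series $\mathbf T$, to $D_t-\operatorname{diag}(\Phi_1,\Phi_2)$ with $\Phi_{1,2}=\pm D^2+\cdots$. In this gauge the existence of formal recursion and symplectic operators takes the following form \cite[Section 3]{HS}.

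\begin{definition}
The system is \emph{$S$-integrable} if there are pseudo-differential series $L$ of order one and $J\ne0$ such that
\begin{equation}\label{LJ}
L_t=[\Phi_1,L],\qquad J_t+\Phi_1^+J+J\Phi_2=0 .
\end{equation}
\end{definition}

Let $\M=D_t^2-\mathcal VD_t-\mathcal U$ be the linearisation of the scalar equation $u_{tt}=u_4+f$.

\begin{proposition}
For an $S$-integrable system \eqref{sys} there are series
\[
R=\lambda+\sum_{j\ge0}r_j\lambda^{-j},\qquad S=\lambda^2+\sum_{j\ge0}s_j\lambda^{-j},\qquad \pi=\sum_{j\ge0}\pi_j\lambda^{-j}
\]
with local coefficients and $R_t=S_x$, such that $\phi=\exp\int(R\,dx+S\,dt)$ satisfies $\M\phi=0$ and $\tilde\phi=e^{-\pi}\phi$ satisfies $\M^+\tilde\phi=0$.
\end{proposition}

\begin{proof}
Let $T_{1,2}=\pm D^2+\cdots$ be the solutions of $T_t+T^2-\mathcal VT=\mathcal U$ from which $\mathbf T$ is built in~\cite{HS}. Then $\Phi_1=T_1$, the operator $D_t-\Phi_2$ is conjugate to $D_t-T_2$, and
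\[
\M=(D_t+T_1-\mathcal V)(D_t-T_1),\qquad (D_t+T_1-\mathcal V)(T_1-T_2)=(T_1-T_2)(D_t-T_2).
\]
The leading coefficient of $L$ is constant, and we take it to be~$1$. Define $R$ and $S$ by $L\phi=\lambda\phi$ and $T_1\phi=S\phi$, where $D\phi=R\phi$. The Lax equation in \eqref{LJ} gives $R_t=S_x$~\cite{Wil}, and then $\M\phi=0$. The coefficient of $\lambda$ in $S$ is constant and is removed by a shift of~$\lambda$.

By the second equation in \eqref{LJ}, $D_t+T_1^+$ is conjugate to $D_t-T_2$, and hence to $D_t+T_1-\mathcal V$. Taking adjoints, some series $X$ conjugates $D_t-T_1$ to the right factor $D_t-(T_1-\mathcal V)^+$ of $\M^+$. Up to a power of $\lambda$, $X\phi$ is the required~$\tilde\phi$.
\end{proof}

A change $\lambda\to\lambda+c_1\lambda^{-1}+\cdots$ allows us to choose the integration constants in the $s_j$ at will. To compute the densities we write
\begin{equation}\label{fact}
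\M=(D_t+D^2-BD-b)(D_t-D^2-AD-a)-\ell_1D-\ell_0 ,
\end{equation}
where
\begin{gather*}
A=\hf(f_{v_1}+f_{u_3}),\quad B=\hf(f_{v_1}-f_{u_3}),\quad a=\hf(f_v+f_y+AB)-A_x,\quad b=f_v-a,\\
\ell_1=f_z-A_t-A_{xx}+BA_x+bA+Ba-2a_x,\qquad \ell_0=f_u-a_t-a_{xx}+Ba_x+ab .
\end{gather*}
In terms of $W=S-R^2-R_x-AR-a$, the equation $\M\phi=0$ reads
\begin{equation}\label{W}
W_t+W_{xx}+(2R-B)W_x+(S+R^2+R_x-BR-b)W=\ell_1R+\ell_0 .
\end{equation}
Hence $W=\sum_{j\ge1}W_j\lambda^{-j}$ with $W_1=\hf\ell_1$, $W_2=\hf\ell_0-\hf\ell_{1,x}+\frac14B\ell_1$, and
\begin{equation}\label{r}
\begin{gathered}
2r_0=-A,\qquad 2r_1=s_0+\hf A_x+\tfrac14A^2-a,\qquad 2r_2=s_1-r_{1,x}-\hf\ell_1,\\
2r_3=s_2-r_{2,x}-r_1^2-W_2,\qquad 2r_4=s_3-r_{3,x}-2r_1r_2-W_3 .
\end{gathered}
\end{equation}
The coefficients $\tilde r_j=r_j-\pi_{j,x}$ and $\tilde s_j=s_j-\pi_{j,t}$ obey the same formulas with
\[
(A,B,a,b,\ell_1,\ell_0)\to(B,A,B_x-b,A_x-a,-\ell_1,\ell_0-\ell_{1,x}).
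\]
We call $C_{2j}$ the condition $r_j\sim\tilde r_j$, and $C_{2j+1}$ the conservation of $r_j$. With $m=\hf f_{v_1}$, the first six conditions are
\begin{align*}
C_0&:\ f_{u_3}=2g_x, & C_1&:\ m_t=\sigma_x,\\
C_2&:\ g_t-mg_x+f_v=\Pi_x, & C_3&:\ \rho_t=\theta_x,\quad \rho=\sigma+\hf m^2-\tfrac32g_x^2+f_y,\\
C_4&:\ \hf\Pi_t+\ell_1\sim0, & C_5&:\ \theta_t\sim0 .
\end{align*}
Indeed, $A=m+g_x$, $B=m-g_x$, and \eqref{r} gives
\begin{gather*}
2(r_1-\tilde r_1)=m_x-(g_t-mg_x+f_v),\qquad 2(r_1+\tilde r_1)=-\rho+2m_x+3g_{xx},\\
2(r_2-\tilde r_2)\sim\pi_{1,t}-\ell_1,\qquad 2(r_2+\tilde r_2)\sim s_1+\tilde s_1 .
\end{gather*}
By $C_1$ we have $\ell_1\sim f_z+mf_v-g_x(f_y+m^2-g_x^2)$, so $C_0$--$C_4$ agree with \cite[Section 5]{HS}. Condition $C_5$ is unchanged if we add to $\rho$ the $x$-derivative of a conserved function.

\section{On the classification of equations with separant 1}\label{s3}

The class \eqref{sys} and $S$-integrability are invariant under
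\begin{equation}\label{tr}
u\to\varphi(u),\qquad x\to\delta x+\gamma t,\qquad t\to\pm\delta^2t .
\end{equation}
The point transformation preserves $m$ and adds $2\log\varphi'$ to $g$. The Galilean transformation adds a constant to~$m$. At the end of each branch we also remove constants by \emph{shifts}, which add to $u$ a polynomial in $x,t$ of degree at most two.

\begin{theorem}\label{main}
Every $S$-integrable system \eqref{sys} can be reduced by transformations \eqref{tr} and shifts to a linear system, or to a system with one of the functions
\begin{align}
f&=u_2^2,\tag{B1}\label{B1}\\
f&=2u_1u_2,\tag{B2}\label{B2}\\
f&=2u_2(v+u_1^2),\tag{B3}\label{B3}\\
f&=-\frac{4u_2u_3}{u_1}+\frac{u_2(v^2+3u_2^2)}{u_1^2}+\Big(c_1u_1^2+\frac{c_2}{u_1}\Big)u_2,\tag{B4}\label{B4}\\
f&=4u_1v_1+2u_2v-6u_1^2u_2,\tag{N1}\label{N1}\\
f&=D\Big(\frac{v^2-u_2^2}{u_1}\Big)+2c_1u_1v_1-3c_1^2u_1^2u_2+4c_2u_1u_2,\tag{N2}\label{N2}\\
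f&=\frac{4u_1(vv_1-u_2u_3)}{u_1^2+\epsilon}+\frac{(3u_1^2-\epsilon)u_2(u_2^2-v^2)}{(u_1^2+\epsilon)^2}\tag{N3}\label{N3}\\
&\qquad+\epsilon(u_1^2+1)\big(su_2+\tfrac16s'(3u_1^2-1)\big),\notag\\
f&=\frac{v_1^2-u_3^2}{u_2}+\epsilon u_2^2,\tag{N4}\label{N4}
\end{align}
or to the equation obtained by eliminating $w$ from one of the systems
\begin{align}
u_t&=u_2+w^2, & w_t&=-w_2+2u_2,\tag{B5}\label{B5}\\
u_t&=u_2+w^2, & w_t&=-w_2-2u_1u_2,\tag{B6}\label{B6}\\
u_t&=u_2+c_1u+P(w), & w_t&=-w_2-c_1w+c_2,\tag{T1}\label{T1}\\
u_t&=u_2+2wu_1+P(w), & w_t&=-w_2+2ww_1.\tag{T2}\label{T2}
\end{align}
Here $c_1,c_2$ are constants, $\epsilon\in\{0,1\}$, $s(u)$ is a solution of $s'''+4ss'=0$, and $P$ is any function with $P''\neq0$.
\end{theorem}

For instance, \eqref{B5} and \eqref{B6} correspond to
\[
f=\frac{(v_1-u_3)^2}{2(v-u_2)}+4u_2\sqrt{v-u_2},\qquad f=\frac{(v_1-u_3)^2}{2(v-u_2)}-4u_1u_2\sqrt{v-u_2}.
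\]

\begin{remark}
Equations \eqref{B1}--\eqref{B3} and \eqref{N1} form \cite[Theorem 2]{HS}. The first four systems of \cite[Theorem 3]{HS} reduce to \eqref{B4} and the last four to \eqref{N3}; in the sixth, $4v_1/u_1$ should read $4v_1/(3u_1)$. In all eight, $e^{-g}$ has degree two in $u_1$. This degree is invariant, and it equals one for \eqref{N2}. So \eqref{N2} has to be added to that theorem.
\end{remark}

We begin the proof in the variables $p=\hf(v+y)$, $q=\hf(v-y)$. With $F=\hf f$,
\[
p_t=p_2+F,\qquad q_t=-q_2+F,\qquad A=F_{p_1},\qquad B=F_{q_1},\qquad a=F_p+\hf AB-A_x.
\]
Functions of $u,z,p,q$ are said to be of \emph{order zero}. If $\xi,\eta,\omega_0$ are of order zero, the \emph{curl} of $\xi p_1+\eta q_1+\omega_0$ is $\eta_p-\xi_q$. A total derivative that depends only on $u,z,p,q,p_1,q_1$ is affine in $p_1,q_1$ and has zero curl. A total derivative of order zero equals $\partial\chi(u,z)$.

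\begin{lemma}\label{gen}
Let \eqref{sys} be $S$-integrable and let $\omega(u,z,p,q,p_1,q_1)$ be conserved.
\begin{enumerate}
\item[(i)] $\omega_{p_1p_1}=\omega_{q_1q_1}=0$.
\item[(ii)] \cite[Lemma 1]{HS} $F=\alpha p_1^2+2\beta p_1q_1+\gamma q_1^2+\cdots$ is quadratic in $p_1,q_1$, and $g_p=\alpha-\beta$, $g_q=\beta-\gamma$.
\item[(iii)] If $\omega$ is affine in $p_1,q_1$ with curl $\Omega\ne0$, then $\alpha=\gamma=0$ and $\Omega_p=-2\beta\Omega$.
\item[(iv)] If $\omega=\omega(u,z,y)$, then $\omega=\const+D\chi(u,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Up to terms affine in $p_2,q_2$, we have $\omega_t\sim-\omega_{p_1p_1}p_2^2+\omega_{q_1q_1}q_2^2$.
(ii) By $C_0$ all third derivatives of $F$ in $p_1,q_1$ are equal. They vanish by (i) applied to $m$.
(iii) After integration by parts, the cubic part of $\omega_t$ is
\[
\Omega(\alpha p_1^2+2\beta p_1q_1+\gamma q_1^2)(q_1-p_1)-(\Omega_pp_1+\Omega_qq_1)p_1q_1 .
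\]
(iv) From $0\sim\omega_t\sim v\,\delta\omega/\delta u$ we get $\delta\omega/\delta u=0$.
\end{proof}

\begin{lemma}\label{three}
Up to $t\to-t$, one of the following holds:
\begin{enumerate}
\item[I.] $\alpha=\beta=\gamma=0$ and $g=g(u,z)$;
\item[II.] $\alpha=\beta=0$, $g=g(u,z,q)$ and $\gamma=-g_q\ne0$;
\item[III.] $\alpha=\gamma=0$ and $1/\beta=y+c(u,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quadratic terms of $C_2$, after integration by parts, give
\begin{equation}\label{quad}
\beta_p+\alpha_q=\alpha\gamma-\beta^2=-\beta_q-\gamma_p,\qquad \beta_p+\beta_q=0 .
\end{equation}
If $A$ has non-zero curl, then $\alpha=\gamma=0$ by Lemma~\ref{gen}(iii). So $\beta\ne0$, and \eqref{quad} gives III.

Otherwise $\alpha_q=\beta_p$ and $\gamma_p=\beta_q$. Choose $h$ of order zero with $h_p=\alpha$, $h_q=\beta$. Up to terms affine in $p_1,q_1$ we have $s_0=-h_t$ and, using \eqref{quad},
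\[
2r_1\sim-h_t+\tfrac14A^2-\hf AB-F_p\sim-3\beta(\alpha p_1^2+\gamma q_1^2).
\]
Hence $\alpha\beta=\beta\gamma=0$. If $\beta\ne0$, then $\alpha=\gamma=\beta_p=0$, contrary to \eqref{quad}. Thus $\beta=0$ and $\alpha\gamma=0$. Time reversal exchanges $\alpha$ and $\gamma$.
\end{proof}

The next lemma extracts the long wave part of $C_7$. It is used in cases I and III.

\begin{lemma}\label{long}
Let $n=u_i+\const$ and $j=v_{i-1}+\const$, where $i=1$ or $2$. Suppose that $f$ is a polynomial in the $x$-derivatives of $n,j$, with coefficients depending on $n,j$. Denote by a bar the value when these derivatives vanish. Assume that $\bar f_{u_3}=0$, and that $\bar f=0$ if $i=1$. If the system is $S$-integrable, then, with $\Delta=\bar m^2+\bar f_y$,
\begin{equation}\label{hyd}
\begin{gathered}
4\bar r_1=-\bar\rho,\qquad 2\bar r_2=\bar s_1,\qquad h:=2\bar r_3=\bar s_2-\bar r_1^2+\tfrac18\Delta^2,\\
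(h_n+2\bar mh_j)_n=(\bar f_yh_j)_j .
\end{gathered}
\end{equation}
In particular, if $f=D^{2-i}\big((j^2-n_x^2)/n+N\big)$ with $N=c_0+c_1n^2+c_2\log n$, then $c_2=0$.
\end{lemma}

\begin{proof}
Let $X\sim0$ be such a polynomial with $\bar X=0$. Its variational derivatives in $n,j$ are constant, hence zero, so $X$ is the derivative of a polynomial of the same kind. By induction all $r_l,s_l$ are of this kind, and \eqref{r} gives the first line of \eqref{hyd}. The terms of $r_{l,t}=s_{l,x}$ with one derivative say that $\bar r_l$ has flux $\bar s_l$ for the system $n_t=j_x$, $j_t=2\bar mj_x+\bar f_yn_x$. This gives the second line.

In the special case $\Delta=N'$. For suitable integration constants, $\bar r_1=-c_1n$, $\bar s_1=-c_1j$ and $\bar s_2=-\hf c_1(j^2/n+N)$. At $j=0$ the second line reads $h_{nn}=\Delta h_{jj}$, and its term in $n^{-4}$ gives $c_2=0$.
\end{proof}

\section{Classification of the case $g=g(u,u_1)$}\label{s4}

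\begin{proposition}
In case I the system is equivalent to a linear one or to one of \eqref{B1}--\eqref{B4}, \eqref{N1}--\eqref{N3}.
\end{proposition}

Here $f=2g_xy_1+2mv_1+N$, where $m$ and $N$ depend on $u,z,y,v$.

\begin{lemma}\label{densI}
A conserved function $\omega(u,z,y,v)$ has the form
\[
\omega=\hf\kappa(v^2-y^2)+\alpha v+\beta y+\omega_0,
\]
with coefficients depending on $u,z$. Its flux is $\omega_vy_1+\omega_yv_1+T(u,z,y,v)$, where
\begin{equation}\label{T}
T_y=2g_x\omega_v-\partial\omega_v,\qquad T_v=2m\omega_v+\omega_z-\partial\omega_y,\qquad \partial T=\omega_vN+\omega_uv .
\end{equation}
Moreover,
\begin{equation}\label{star}
m_y\omega_v=\kappa g_x-\kappa_x .
\end{equation}
\end{lemma}

\begin{proof}
The quadratic part of $\omega_t-D(\omega_vy_1+\omega_yv_1)$ is $-\omega_{vy}(y_1^2+v_1^2)-(\omega_{vv}+\omega_{yy})y_1v_1$, and it must vanish. The remaining terms give \eqref{T}, and $T_{yv}=T_{vy}$ gives \eqref{star}.
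\end{proof}

\begin{lemma}\label{four}
After a transformation \eqref{tr}, $\Lambda=e^{-g}$ depends only on $z$ and $m=\mu(z)v+m_0(u,z)$. With $\zeta=z+\const$ and a constant $e$, one of the following holds:
\begin{align*}
&\text{\rm(a)}\ \ \Lambda=1,\ \ m=h(u)z; &&\text{\rm(b)}\ \ \Lambda=\zeta^2,\ \ m=h(u)z;\\
&\text{\rm(c)}\ \ \Lambda=\zeta^2+e,\ \ \mu=\Lambda'/\Lambda; &&\text{\rm(d)}\ \ \Lambda=\zeta,\ \ \mu=1/\zeta .
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{star} for $\omega=m$, the product $m_ym_v$ is independent of $v$. So $m$ has $\kappa=0$, and then $m_ym_v=0$. With $\mu=m_v$, condition $C_2$ reads
\begin{equation}\label{C2I}
\Pi=(g_z+2\mu)v+\Pi_0(u,z),\qquad N_v=\partial\Pi-g_uv+mg_x .
\end{equation}
In the rest of the proof $\kappa$ refers to $\rho$, reduced by parts to order zero.

\emph{Suppose $\mu\ne0$.} Then $m=\mu v+m_0$. By \eqref{T}, $\sigma=\mu y_1+T$, where
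\begin{equation}\label{sig}
\begin{gathered}
T=(g_z\mu-\hf\mu_z)y^2+(\mu^2+\hf\mu_z)v^2+z(2g_u\mu-\mu_u)y+Iv+T_0(u,z),\\
I=2\mu m_0+m_{0,z},\qquad \mu N=\partial T-m_uv .
\end{gathered}
\end{equation}
Comparing the terms $yv$ and $v$ in the two expressions for $N_v$, we find
\begin{gather}
\mu_{zz}+2\mu\mu_z=\mu g_{zz}+\mu^2g_z,\label{E1}\\
z(2\mu^2+\mu_z)_u-2\mu_u=\mu\big(z(g_z+2\mu)_u+(z\mu-1)g_u\big).\label{E2}
\end{gather}
By \eqref{E1}, the coefficient of $v^2$ in $\rho$ gives $\kappa=3\mu^2+3\mu_z+g_{zz}+\mu g_z$. The coefficients of $v^2$ and $y^2$ add up to
\[
\tfrac32(\mu+g_z)(\mu-g_z+2\mu_z/\mu),
\]
which must vanish. By \eqref{star}, $\kappa\Lambda$ is constant.

If the second factor vanishes, put $\mu=1/\tau$. Then $g_z=(1-2\tau_z)/\tau$, equation \eqref{E1} becomes $\tau\tau_{zz}=1-\tau_z$, and $\kappa=2(\tau_z-1)^2/\tau^2$. It follows that $0=\kappa_z-g_z\kappa=-3\kappa/\tau$. So $\tau_z=1$, and the first factor vanishes too.

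Thus $\mu=\Lambda_z/\Lambda$. Now \eqref{E1} gives $\Lambda=\Lambda_2z^2+\Lambda_1z+\Lambda_0$, and $\kappa=4\Lambda_2/\Lambda$, so $\Lambda_2$ is constant. Equation \eqref{E2} becomes $\Lambda_1\Lambda_0'=2\Lambda_0\Lambda_1'$. A point transformation divides $\Lambda_1$ by $\varphi'$ and $\Lambda_0$ by $\varphi'^2$, so both can be made constant. This gives (c) and (d).

\emph{Suppose $\mu=0$.} After a Galilean transformation, $m=\psi_x$ with $\psi=\psi(u,z)$, and $\sigma=\psi_t$. Lemma~\ref{densI} applies to $\omega=\rho-D(3\psi_zv+2g_zy)$. Together with \eqref{C2I} it gives
\[
\kappa=g_{zz},\qquad 3\psi_{zz}=2g_z\psi_z,\qquad N_{yyy}=3g_{zz}+3g_z^2-\psi_z^2 ,
\]
so $N$ is a cubic polynomial in $y,v$.

Assume that $\psi_z\ne0$. By \eqref{star}, $\omega_v=0$, so $g_{zz}=0$ and $\omega=\const+D\chi(u,z)$. The curl in $C_4$ gives $2\psi_{zz}=g_z\psi_z$. Hence $g_z=\psi_{zz}=0$, and we may take $g=0$, $\psi_z=k(u)$. Give $y_i,v_i$ degree $i+1$. Modulo total derivatives, the part of highest degree in $\theta=D_t(3kv+\chi)$ is $6k^2(yv_1-\frac1{12}ky^3)$. That of $\theta_t$ is $-9k^3yy_1v_1$, which contradicts $C_5$.

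So $\psi=\psi(u)$, and $\kappa\Lambda$ is constant. If $\kappa=0$, the coefficient of $y^3$ in $C_4$ is $-\frac14g_z^3$, and we reach (a). If $\kappa\ne0$, the term $yv^3$ of the last equation \eqref{T} gives $\kappa_{zz}=3\kappa g_{zz}$, that is, $g_z^2=2g_{zz}$. Since $g_{zz}\Lambda$ is constant, $\Lambda=(z+k(u))^2$ up to a constant factor. A point transformation leads to (b).
\end{proof}

In all four cases $N=\sum n_{ij}y^iv^j$, with $n_{02}=n_{21}=n_{03}=0$ and
\[
n_{30}=\hf(g''+g'^2),\quad n_{12}=\hf(g''+2\mu'+\mu g'),\quad n_{11}=\Pi_{0,z}+g'm_0,\quad n_{01}=z\Pi_{0,u}.
\]
Let $\omega$ be as in Lemma~\ref{densI}, with $\beta$ removed by parts. Then $\kappa\Lambda$ is constant, and the function $T$ in \eqref{T} is
\begin{equation}\label{flux}
\begin{gathered}
T=\hf\kappa'y^2v+(\tfrac23\mu\kappa+\tfrac16\kappa')v^3+(g'\alpha-\hf\alpha_z)y^2+Kv^2-z\alpha_uy+Mv+T_*(u,z),\\
K=\mu\alpha+\kappa m_0+\hf\alpha_z,\qquad M=2m_0\alpha+\omega_{0,z}.
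\end{gathered}
\end{equation}
The last equation \eqref{T} yields the following relations, labelled by monomials:
\begin{align*}
[y^3]&\quad(\Lambda\alpha)_{zz}=0, & [y^2v]&\quad\kappa n_{20}=0,\\
[y^2]&\quad(zg'-1)\alpha_u-\tfrac32z\alpha_{uz}=\alpha n_{20}, & [yv^2]&\quad K_z=\alpha n_{12}+\kappa n_{11},\\
[v^2]&\quad zK_u=\kappa n_{01}+\alpha_u, & [yv]&\quad M_z=\kappa n_{10}+\alpha n_{11},\\
[v]&\quad zM_u=\kappa n_{00}+\alpha n_{01}+\omega_{0,u}, & [y,1]&\quad\partial T_*=(z^2\alpha_{uu}+\alpha n_{10})y+\alpha n_{00}.
\end{align*}
We record three consequences. First, in cases (c) and (d), $[y^3]$ and $[yv^2]$ give
\begin{equation}\label{n11}
\kappa(n_{11}-m_{0,z}+\mu m_0)=0 .
\end{equation}
Second, $n_{20}=0$ in (c) and (d) by \eqref{sig}, and in (b) by $[y^2v]$ for $\rho$. Then $[y^2]$ says that $(\Lambda\alpha_u)^3z^2/\Lambda$ is independent of $z$. By $[y^3]$, in these three cases
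\begin{equation}\label{alu}
\alpha_u=0,\quad\text{or else}\quad\Lambda=z^2\ \text{ and }\ (z^2\alpha_u)_z=0 .
\end{equation}
Third, the coefficient of $yv$ in $C_4$, after integration by parts, gives
\begin{equation}\label{C4I}
\hf n_{11,z}+(2\mu-\hf g')n_{11}-2m_{0,zz}-\big((\hf g'+4\mu)m_0\big)_z+(g''+2\mu'-\mu g')m_0=0 .
\end{equation}
From now on $\kappa,\alpha,\omega_0,M$ refer to $\rho$, from which we drop a constant multiple of $g_{xx}$.

\subsection{Case (a)}
We write $n_i$ for $n_{i0}$. Then $\rho=\alpha v+2n_2y+n_1+\hf h^2z^2$ with $\alpha=h+n_{11}$. Relations $[y^3]$ and $[v^2]$ give $\alpha_u=0$. The part of $C_4$ linear in $v$ is $3\Pi_{0,u}+D\Pi_{0,z}=4h'z$. Since $\Pi_{0,z}=\alpha-h$, it follows that $h$ and $k=n_{11}$ are constant and $n_{01}=0$. The rest of $C_4$ gives $n_2=n_2(u)$ and
\begin{equation}\label{C4a}
n_{1,z}y+n_{0,z}\sim0,\qquad\text{where now}\quad f=2hzv_1+kyv+n_2y^2+n_1y+n_0 .
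\end{equation}

\emph{Let $\alpha=h+k\ne0$.} Then $n_2=0$ by $[y^2]$, and $\alpha(n_1y+n_0)=DT_*$. By \eqref{C4a}, $T_{*,u}\sim0$, so $n_{1,u}$ is independent of $z$. By $[v]$ it is proportional to $z$. Hence $n_{1,u}=n_0=0$, and $[yv]$ gives
\[
n_1=\hf\big(\alpha(k-2h)-h^2\big)z^2+c_1z+c_0,\qquad \theta\sim(\alpha kz+c_1)v+T_* .
\]
Relation $[yv]$ for $\theta$ gives $h(k-h)=hc_1=0$. We obtain \eqref{B3} if $h=0$ and \eqref{N1} if $h=k$.

\emph{Let $\alpha=0$.} By Lemma~\ref{gen}(iv), $\rho=c_0+D(2n_2z+\chi(u))$, so $\chi'v$ is conserved. By $[v^2]$, $\chi'=c_1$ is constant. If $c_1\ne0$, then $[y^2]$, $[yv]$ and $[y,1]$ for the density $v$ give $n_2=h=0$ and $n_0=z\tau(u)$. By \eqref{C4a}, $\tau=0$, and we obtain \eqref{B2}.

If $c_1=0$, then $n_1=(2n_2'-\hf h^2)z^2+c_0$. Let $\xi'(u)=h-n_2$. For a suitable constant in $\sigma$ we have $r_1+\tilde r_1=\xi_{xx}$ and $r_1-\tilde r_1=hy$. By \eqref{r},
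\[
2(r_3+\tilde r_3)\sim\hf\xi_{tt}-\hf\xi_{xx}^2-\hf h^2y^2-f_u+a_t-a(b-hy)+\const .
\]
Reduced to order zero, this density has the quadratic part
\[
(\tfrac14h^2-\hf n_2')v^2+\hf hn_2\,yv-(\tfrac74h^2+\tfrac32n_2')y^2 .
\]
By Lemma~\ref{densI}, $hn_2=0$ and $4n_2'+3h^2=0$. So $h=0$, $n_2=n$ is constant, and by \eqref{C4a}
\[
f=ny^2+c_0y+\hf\tau(u)z^2+\nu(u).
\]
Now $A=B=0$, $a=-b=ny+\hf c_0$ and $\ell_1=\tau z-2a_x$. Condition $C_6$ reads $0\sim\pi_{2,t}\sim-\hf\tau v$, so $\tau=0$. Next, \eqref{r} gives
\[
r_1=-\hf ny,\qquad r_2=\tfrac14n(3y_1-v_1),\qquad 2r_3=\const-\hf(\nu'+\hf n\nu)+D^2(\cdots).
\]
By $C_7$, $\nu'+\hf n\nu$ is constant. If $n=0$, the equation is linear. If $n\neq0$, we have $s_3\sim\const$, and $W_3\sim0$ by \eqref{W}. Thus $2r_4\sim\const-\frac14n^2yv_1$. Since $(yv_1)_t\sim-\hf\nu''z^3$, condition $C_9$ gives $\nu''=0$, and then $\nu'=0$. We obtain \eqref{B1}.

\subsection{Cases (b) and (c)}
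In case (b), $\kappa=2/\Lambda$ and $\alpha=h+n_{11}$. Equation \eqref{C4I} becomes $(\Lambda\alpha)_z=-2hz$. By $[y^3]$, $h=0$ and $\alpha=\kappa k(u)$.

In case (c), $\kappa=4/\Lambda$, $n_{11}=I_z/\mu$ and $\alpha=I+\mu m_0+n_{11}$. So \eqref{n11} is a linear second-order equation for $m_0$. Its general solution is $m_0=k(u)\mu+\gamma(u)(z\mu-1)$, and then $\alpha=\kappa(k+\gamma z)$. By \eqref{alu}, $\gamma$ is constant, and a Galilean transformation removes it.

In both cases \eqref{alu} shows that $k$ is constant unless $\Lambda=z^2$. If $\Lambda=z^2$, a point transformation, which divides $k$ by $\varphi'$, makes it constant. Then $n_{01}=0$ by $[v^2]$. With $V=v+k$ and new functions $n_1,n_0,\omega_0$ of $u,z$,
\[
N=n_{30}y^3+n_{12}yV^2+n_1y+n_0,\qquad \rho=\hf\kappa(V^2-y^2)+\omega_0 .
\]
In (b) we have $\omega_0=n_1$. In (c), formula \eqref{sig} written in terms of $V$ gives $\omega_0=T_0+n_1$, where $\partial T_0=\mu(n_1y+n_0)$.

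Put $\beta=\omega_{0,z}$ and $\varepsilon=z\beta_u-\omega_{0,u}$. Equations \eqref{T} for $\rho$ reduce to
\begin{equation}\label{bc}
\kappa n_1=\beta_z,\qquad \kappa n_0=\varepsilon,\qquad k\,\omega_{0,u}\sim0 .
\end{equation}
If $k\ne0$, these imply $n_{1,u}=n_0=0$ and then $\omega_{0,u}=0$. In that case $k$ can be removed at the end by a shift. For any $k$, up to a constant,
\[
\theta=\kappa(Vy_1-yv_1)+\hf\kappa'y^2V+(\tfrac23\mu\kappa+\tfrac16\kappa')V^3+\beta V .
\]
Restricting $C_5$ to $V\equiv0$, we get
\[
\big(\kappa(2y_1+\tfrac32g'y^2)+\beta\big)\big(y_2+2g'yy_1+n_{30}y^3+n_1y+n_0\big)\sim0 .
\]
The terms free of $\beta,n_1,n_0$ form a total derivative. Integrating the others by parts gives
\begin{gather}
\Lambda\beta_{zz}+\Lambda'\beta_z-\Lambda''\beta=0,\label{F3}\\
(1-zg')\beta_u-\tfrac32z\beta_{zu}+\tfrac32g'\varepsilon=0,\label{F2}\\
\big(\beta\beta_z/\kappa-z(2\varepsilon-z\beta_u)_u\big)_u=\big(\beta\varepsilon/(z\kappa)\big)_z .\label{F1}
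\end{gather}

\emph{Case (b).} By \eqref{bc}, $n_1=c_1(u)\zeta^2+c_2(u)/\zeta$, and \eqref{F2} becomes $(\zeta-z)(5c_1'+2c_2'\zeta^{-3})=0$. If $c_1,c_2$ are constant, we have \eqref{B4}. Otherwise $\zeta=z$ and $k=0$. With $C=v/z$ and the Schwarzian derivative $\{u,x\}$, the equation is
\[
C_t+CC_x=D\big(\{u,x\}+\hf c_1z^2-c_2/z\big).
\]
A point transformation makes $c_2$ constant, and removes $c_1$ if $c_2=0$. Then \eqref{F1} gives $c_1'c_2=0$, and we again have \eqref{B4}.

\emph{Case (c).} Put $n_1=\Lambda s$. Then $\beta=2\Lambda's+\Lambda s_z$, while \eqref{bc} says $\beta_z=4s$. Hence $\Lambda s_{zz}+3\Lambda's_z=0$. The derivative of \eqref{F3} gives $\Lambda s_{zz}+2\Lambda's_z=0$. So $s=s(u)$ and $T_0=s\zeta^2+\tau(u)$. The second equation \eqref{bc} becomes
\[
2s'\zeta(z-\zeta)-es'-\tau'-2\tau'z/\zeta=0 .
\]
If $\zeta\ne z$, then $s$ and $\tau$ are constant. If $\zeta=z$, then $\tau'=-\frac13es'$ and $n_0=\hf\Lambda s'(z^2-\frac13e)$, and \eqref{F1} becomes $e(s'''+4ss')=0$. For $e\ne0$ we scale $e$ to $1$. For $e=0$ the equation, after the shifts, is $C_t-3CC_x=D(\{u,x\}+\hf sz^2)$, and a point transformation removes $s$. This gives \eqref{N3}.

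\subsection{Case (d)}
Here $\kappa=0$. With $E=\zeta\partial_z$, formula \eqref{sig} gives
\begin{gather*}
\zeta n_{11}=(E-1)(E+2)m_0,\qquad \zeta\alpha=(E+1)^2m_0,\qquad n_{01}=\zeta(zI_u-m_{0,u}),\\
n_{10}y+n_{00}=\zeta\,\partial T_0,\qquad \omega_0=\hf m_0^2+(\zeta T_0)_z .
\end{gather*}
Equation \eqref{C4I} becomes $(E-1)(E+1)^2m_0=0$. Therefore
\[
m_0=c\zeta+(k_1+k_2\log\zeta)/\zeta,\qquad\alpha=4c,
\]
and $c$ is constant by \eqref{alu}. The expressions for $\Pi_{0,z}$ and $\Pi_{0,u}$ are compatible only if $\chi=k_1'+k_2'\log\zeta$ satisfies $z(\zeta-z)\chi_z=\zeta\chi$. So $k_1,k_2$ are constant and $n_{01}=0$.

Up to a term in $y^3$, the part of $C_4$ free of $v$ is equivalent to $\zeta T_{0,u}$. Hence $\zeta T_{0,u}=z\tau(u)$ and $\omega_{0,u}=\tau$. Relation $[v]$ gives $\tau=0$, so nothing depends on $u$. By \eqref{flux},
\[
\theta\sim4c(v^2-y^2)/\zeta+Mv+T_*(z),\qquad T_*'=4cn_{10}.
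\]
We claim that $k_2=0$.
\begin{itemize}
\item If $c\ne0$, then \eqref{n11} for $\theta$ gives $(E-1)(E+1)m_0=0$.
\item If $c=0$, then $M$ is constant by $[yv]$. If $M\ne0$, relation $[yv]$ for $\theta$ gives $(E-2)(E+1)m_0=0$.
\item If $c=M=0$, then $\bar\rho$ is constant. In Lemma~\ref{long} we have $h=\frac18\Delta^2+\const$ with $\Delta=-k_2v/\zeta^2+\Delta_0(\zeta)$. The terms in $v^2$ of \eqref{hyd} give $k_2=0$.
\end{itemize}
Since $f,\rho,\theta$ do not depend on $u$, we may write $v$ for $v+k_1$. Then $n_{11}=0$, $M$ is constant, and
\[
n_{10}=-3c^2\zeta^2+\hf M\zeta+k_3/\zeta .
\]
Relation $[yv]$ for $\theta$ gives $ck_3=0$. If $c=0$, then $k_3=0$ by Lemma~\ref{long}. We obtain \eqref{N2}, and the proposition is proved. \qed

\section{Classification of the case $g=g(u,u_1,v-u_2)$}\label{s5}

\begin{proposition}
In case II the system is equivalent to \eqref{B5}, \eqref{B6}, \eqref{T1} or \eqref{T2}.
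\end{proposition}

Introduce $w$ by $v-y=Q(u,z,w)$ and $Q_w=e^{-g}$. Then $Q_{ww}\ne0$, and we are free to add a function of $u,z$ to $w$. This change removes the term $\gamma q_1^2$, and the system becomes
\[
u_t=y+Q,\qquad w_t=-w_2+G,\qquad G=G^1w_1+\Gamma v_1+G^0,
\]
where $G^1,\Gamma,G^0$ depend on $u,z,y,w$. Eliminating the variation of $w$ from the linearised system, we find
\begin{multline}\label{MII}
\M=e^{-g}(D_t+D^2-G^1D-G_w)\,e^g(D_t-D^2-Q_zD-Q_u)\\
-Q_w(\Gamma DD_t+G_yD^2+G_zD+G_u).
\end{multline}
The coefficients of $D^3$ and $DD_t$ give $G^1=Q_z$ and $A=Q_z+\hf Q_w\Gamma$. Let $H(u,z,w)$ satisfy $H_w=Q$.

\begin{lemma}\label{densII}
A conserved function $\omega(u,z,y,w)$ has the form $\kappa(wy+H)+\alpha w+\beta y+\omega_0$, with coefficients depending on $u,z$, and
\begin{equation}\label{sstar}
(\kappa v+\alpha)(\Gamma_w-Q_w\Gamma_y)=2\kappa_x .
\end{equation}
Its flux has zero curl only if $\kappa=0$.
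\end{lemma}

\begin{proof}
The quadratic terms of $\omega_t-D(\omega_yv_1-\omega_ww_1)$ give $\omega_{yy}=0$ and $\omega_{ww}=Q_w\omega_{yw}$, hence the form of $\omega$. Up to terms of order zero, what remains is
\[
(\omega_z-\partial\omega_y+\omega_w\Gamma)v_1+(\kappa_xv+\alpha_x+\omega_wQ_z)w_1 .
\]
The vanishing of its curl is \eqref{sstar}. The flux is $\kappa(wv_1-vw_1)+\beta v_1-\alpha w_1$ plus a function of order zero.
\end{proof}

\begin{lemma}\label{norm}
We may assume that $\Gamma=0$, that $A=Q_z$ is affine in $w$, and that either $A_w\ne0$ or $A=0$.
\end{lemma}

\begin{proof}
\emph{Let $A_w\ne0$.} Apply Lemma~\ref{densII} to $A$. Then $\Gamma$ is affine in $y$. If $\kappa\ne0$, equation \eqref{sstar} gives $(\kappa Q+\alpha)\kappa_z=z\kappa\kappa_u$, so $\kappa$ is constant. Thus $\Gamma_w=Q_w\Gamma_y$ in any case, and $\Gamma=\Gamma_1v+\Gamma_0$ with $\Gamma_i=\Gamma_i(u,z)$. Computing $A_y$ and $A_w$, we get
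\[
\hf\Gamma_1Q_w=\kappa w+\beta,\qquad Q_{zw}+\hf\Gamma_0Q_{ww}+\hf\Gamma_1Q_w^2=\alpha .
\]
If $\Gamma_1\ne0$, then $Q$ is quadratic in $w$ and the second equation fails in degree two. So $\Gamma=\Gamma_0$, and the new variable $w-\hf\int\Gamma_0\,dz$ has $\Gamma=0$.

\emph{Let $A_w=0$.} After a Galilean transformation, $A=2D\psi(u,z)$. Up to terms of order zero,
\[
F=\gamma q_1^2+2\psi_xp_1+2(\psi_x-\partial g)q_1 .
\]
The density $2r_1\sim-\psi_t+\frac14A^2-\hf AB-F_p$ has curl $-2\gamma\psi_z$. By Lemma~\ref{gen}(iii), $\psi_z=0$, and a point transformation gives $A=0$. In $C_2$ we then have $\Pi=-g_qq_1+\hat\Pi$, where $\hat\Pi_p=g_z$ and $\hat\Pi_q=g_z-\partial g_q$. Compatibility gives $g_{qz}=0$, so $\Pi=-g_x+2g_zp+\chi(u,z)$. The quadratic part of $C_4$ is $-3\gamma g_zq_1^2$. Hence $g_z=0$, and we can take $Q_z=0$. Then $\Gamma=0$.
\end{proof}

By \eqref{MII}, condition $C_2$ now says that $G_w+Q_u\sim0$. Therefore
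\[
G=DH_z-H_u+wD\Pi_0+K(u,z,y),\qquad \Pi=A-g_x+\Pi_0(u,z).
\]
Comparing \eqref{MII} with \eqref{fact}, and writing $\xi=\hf G_y$, we obtain
\begin{equation}\label{al}
\begin{gathered}
a=Q_u+Q_w\xi,\qquad \ell_1=Q_w(w\Pi_{0,u}-w_1\Pi_{0,z}+K_z-DK_y),\\
\ell_0=Q_w\big(G_u-\xi_t-\xi_{xx}+Q_z\xi_x+(G_w-a)\xi\big).
\end{gathered}
\end{equation}
Condition $C_4$ reads $\ell_1\sim-\hf v\,\delta\Pi_0/\delta u$, a function of order zero. By $C_5$ and Lemma~\ref{gen}(iii), the flux $s_1$ then has zero curl once it is reduced by parts.

We call the system \emph{Hamiltonian} if $G=DH_z-H_u$ for some choice of $H$. In this case $\ell_1=0$, and both $wy+H$ and $zw$ are conserved. The flux of $zw$ is equivalent to
\begin{equation}\label{Th}
2(wy+H)+\Theta,\qquad\Theta=zH_z+wH_w-3H .
\end{equation}
The Hamiltonian form is preserved by $w\to w+c(u)$, which subtracts $2c'$ from $H_{zz}$.

\begin{lemma}\label{ham}
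Let $\omega=\alpha(u,z)w+\omega_0(u,z)$ be conserved, with $\alpha\ne0$. Then the system is Hamiltonian, $\alpha=\alpha_1z+\alpha_0(u)$ with constant $\alpha_1$, and $\omega_0=\beta_1(u)z+\beta_0(u)$. Moreover,
\begin{equation}\label{D0}
(\alpha_0'w+\beta_0')Q-\alpha_0H_u-\alpha_0'zH_z-\alpha_0''z^2w\quad\text{is independent of }w .
\end{equation}
\end{lemma}

\begin{proof}
We have $\omega_t=D\big(\omega_zv-\alpha w_1+\alpha_xw-\alpha_z(wy+H)+\alpha H_z\big)+X$, where
\[
X=v(\omega_u-\partial\omega_z)-w\,\partial^2\alpha+\partial\big(\alpha_z(wy+H)\big)-H_z\partial\alpha+\alpha(w\,\partial\Pi_0-H_u+K).
\]
The function $X$ must be independent of $w$ and affine in $y$. So $K=K_2y^2+K_1y+K_0$, and the term $y^2$ gives $\alpha_{zz}=0$, $\omega_{0,zz}=\alpha K_2$. In the coefficient of $y$, the only term nonlinear in $w$ is $-Q\omega_{0,zz}$. Hence $\omega_{0,zz}=K_2=0$, and the terms linear in $w$ give $\alpha\Pi_{0,z}=2z\alpha_1'$. We absorb $K_1$ into $H$.

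At $y=0$, $X$ is the expression \eqref{D0} plus $z\alpha_1'H+z\alpha\Pi_{0,u}w+\alpha K_0$. Since $Q_{zww}=0$, applying $\partial_z\partial_w^3$ gives $\alpha_1'=0$. Thus $\Pi_0=\Pi_0(u)$.

By $C_4$, the function $\hf\Pi_0'Q+Q_w(\Pi_0'w+K_{0,z})$ is independent of $w$. If $\Pi_0'\ne0$, then $Q_w=c(w+k)^{-3/2}$, and $Q_{zww}=0$ forces $c_z=k_z=0$. So $A_w=0$, and hence $Q_z=0$. The condition on $X$ now gives $\alpha\Pi_0'=\alpha_0''z$, which implies $\alpha=0$. This contradiction shows that $\Pi_0'=0$. Then $K_{0,z}=0$, and $K_0$ can be absorbed into $H$.
\end{proof}

In particular, by Lemmas~\ref{gen}(iv), \ref{densII} and~\ref{ham}, every conserved function of $u,z,w$ is affine in $w$ and affine in $z$.

\subsection{Case $A_w\ne0$}
Apply Lemma~\ref{ham} to $A$; its proof also gives the flux $-2s_0$ of $A$. By \eqref{r}, the density $-4r_1+D(\alpha w+A)$ is of order zero, with $\kappa=2\alpha_1$. Since $A-\alpha w$ depends only on $u,z$, the term $D_t(\alpha w+A)$ is equivalent to a function of order zero. So the flux of this density has zero curl, and $\alpha_1=0$.

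A point transformation and a change $w\to w+c(u)$ give $\alpha_0=1$, $\beta_0=0$. Then $w$ is conserved, so $H_u\sim0$, and we may take
\[
H=\hf zw^2+\hf cz^2w+\textstyle\int P(w)\,dw+\int Z(z)\,dz,\qquad c=\const,\quad P''\ne0 .
\]
Up to $x$-derivatives of the conserved functions $z,w$, the density $-4r_1$ equals
\[
H_z+cH_w-\hf A^2+H_{ww}H_{zz}=2czw+(zZ)'+c(wP)'+P'Z' .
\]
It is affine in $z$, so $Z'=e$ is constant. It is affine in $w$, so $((cw+e)P)''=k$ is constant. By $C_5$ and \eqref{Th}, the function $2c\Theta+2eH_w+kH_z$ is conserved, hence affine in $w$.

If $c\ne0$, then $P$ has a simple pole, and $\Theta$ contains a logarithm that cannot cancel. If $c=0$ and $e\ne0$, then $P$ is quadratic, and the coefficient of $w^2$ is $\frac32k\ne0$. Therefore $c=e=0$, and we obtain \eqref{T2}.

\subsection{Case $A=0$}
Now $Q=Q(u,w)$ and $r_1=-\hf a$, so $a$ has $\kappa=0$. Then $a_y=\hf Q_wK_{yy}$ is independent of $w$. Hence $K=K_1y+K_0$ and $a_y=0$.

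\subsubsection{Subcase $a_w\ne0$}
By Lemma~\ref{ham} the system is Hamiltonian, and $a=Q_u+\hf Q_wH_{zz}$. Since $a_{zz}=0$, we have $H_{zz}=k_1(u)z+k_0(u)$.

Let $k_1\ne0$. Then $Q_w$ is affine in $w$, and we may take $Q=e(u)w^2+\tau(u)$. Lemma~\ref{ham}, including the terms $w^3$ and $w^2$ of \eqref{D0}, shows that $e,k_1,k_0,\tau'$ are constant. Thus
\[
H=\tfrac13ew^3+\tau w+\tfrac16k_1(z+c)^3+\nu(u),\qquad a=ek_1(z+c)w+\const .
\]
If $c\ne0$, then $w$ is conserved and $H_u=0$. If $c=0$, then $\Theta=-2\tau w-3\nu$ is conserved by $C_5$. Now \eqref{D0}, or Lemma~\ref{gen}(iv) if $\tau=0$, gives $H_u=0$ again. We obtain \eqref{B6}.

Let $k_1=0$. We remove $k_0$ by changing $w$, so that $H=H(u,w)$. For such $H$, a function $\omega(u,w)$ is conserved if and only if
\begin{equation}\label{uw}
\omega_{uu}=\omega_{ww}=0,\qquad\omega_uH_w=\omega_wH_u .
\end{equation}
Hence $a=H_{uw}=c_1uw+c_2u+c_3w+c_4$, and $H$ is a function of $a$. If $c_1=0$, then $c_2c_3\ne0$ and $H$ is cubic in $a$. Taking $a$ as the new variable $w$, we obtain \eqref{B5}.

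If $c_1\ne0$, constant shifts of $u,w$ give $H=\frac14c_1u^2w^2+c_4uw+c_5\log(uw)$. Here $c_5\ne0$, because $Q_{ww}\ne0$. By \eqref{r} and \eqref{al}, $r_2=\hf c_1uw_1$ and
\[
2r_3\sim-c_1(wy+H)-\hf c_1\Theta-\tfrac14a^2+\hf H_{uu}H_{ww}+\const .
\]
The term $\hf c_5^2(uw)^{-2}$ in this density contradicts Lemma~\ref{densII}.

\subsubsection{Subcase $a_w=0$}
The term $y^2$ of $C_4$ gives $\Pi_0=k(u)z+\tau(u)$. Since $a_z=\hf Q_wK_{1,z}$ is independent of $w$, we have $K_{1,z}=0$. By Lemma~\ref{gen}(iv), $a=c_1$ is constant. So $r_2=-\frac14\ell_1\sim\frac18\tau'v$ is conserved, and $\tau'=0$ by Lemma~\ref{densII}.

Therefore $\ell_1=D(\chi(u)-kQ)$ and $s_2=\frac14D_t(kQ-\chi)$. Also $B=2D\log Q_w$. As $\xi=\hf(kw+K_1)$, formula \eqref{al} shows that $\ell_0$ is affine in $w_1$. After integration by parts, the quadratic part of $2r_3$ is $\frac34kQ_{ww}w_1^2$. By Lemma~\ref{gen}(i), $k=0$, and then $\ell_1=Q_wK_{0,z}\sim0$ gives $K_{0,z}=0$.

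After a change of $w$ the system is Hamiltonian, with $H=\int P(w)\,dw+c_1uw+\nu(u)$. Now $r_3=\frac14P'\nu''+\const$. If $\nu''\ne0$, conditions \eqref{uw} say that $P$ is quadratic and
\[
\nu'''P'(P+c_1u)=\nu''P''(c_1w+\nu').
\]
The term $w^3$ gives $\nu'''=0$, and then $\nu'=0$, a contradiction. So $\nu''=0$, and we obtain \eqref{T1}. \qed

\section{Classification of the case $g=g_0-\log(u_2+c)$}\label{s6}

\begin{proposition}
In case III the system is equivalent to \eqref{N4}.
\end{proposition}

\begin{proof}
We use the coordinates $u,z,v$ and $n=y+c(u,z)$. Then $\partial=X+n\partial_z$, where $X=z\partial_u-c\partial_z$. We have
\[
g=g_0(u,z)-\log n,\qquad f=n(m^2-g_x^2)+N,\qquad m=(v_1+\zeta)/n,
\]
with $\zeta,N$ of order zero. Put $N_*=N-c_{xx}+2n_xg_{0,x}-ng_{0,x}^2$. Then
\[
v_t=n\big((\log n)_{xx}+m^2\big)+N_*,\qquad n_t=(nm)_x-\zeta_x+c_t .
\]
With $\sigma=(\log n)_{xx}+\hf(n_x/n)^2+\hf m^2+N_*/n+\tau$, conditions $C_1$ and $C_2$ become
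\begin{align}
\tau_x&=N_*n_x/n^2+\big(\zeta_t+m(\zeta_x-c_t)\big)/n,\label{III1}\\
(\Pi+m)_x&=(\zeta_x-c_t)/n+g_{0,t}-mg_{0,x}+2m\zeta_v+N_v.\label{III2}
\end{align}
After integration by parts, the terms $v_1^2$, $n_x^2$ and $n_xv_1$ of \eqref{III1} give
\[
n\zeta_{nv}=2\zeta_v-c_z,\qquad n\zeta_{nv}=2\partial g_0-c_z,\qquad n(\zeta_{nn}+\zeta_{vv})=2\zeta_n .
\]
The curl of \eqref{III2} gives $2n\zeta_{nv}=3\zeta_v-c_z-Xg_0$. Hence $\zeta_v=c_z-Xg_0$, so $\zeta_{nv}=0$ and $g_{0,z}=0$. A point transformation makes $g_0=0$. Then $c=c(u)$ and $\zeta=\zeta_0(u,z)+\zeta_3(u,z)n^3$, and
\[
\rho=(\log n)_{xx}+\tau+N_*/n+2m\zeta_n+N_n .
\]
By \eqref{III1}, $\tau-\zeta_nv_1/n$ is of order zero. So $\rho$ reduces to a density with curl $18\zeta_3$, and $\zeta_3=0$ by Lemma~\ref{gen}(iii).

Put $Y=X\zeta-c'v$. Equation \eqref{III1} splits into
\begin{equation}\label{tau}
\tau_n=\frac{N_*}{n^2},\qquad \tau_v=\frac{2\zeta_z}n+\frac Y{n^2},\qquad \partial\tau=\frac{\zeta_uv+\zeta\zeta_z}n+\frac{\zeta Y}{n^2}.
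\end{equation}
Thus $N_v=-2\zeta_z-2Y/n$, and \eqref{III2} says that $\zeta_z+Y/n\sim0$. It follows that $Y=0$ and that $\zeta_z$ is $z$ times a function of $u$. In particular $c'=0$ and $X\zeta=0$. The coefficient of $v$ in the last equation \eqref{tau} gives $\zeta_{zz}=0$. So $\zeta$ is constant, and
\[
\tau=\tau(u,z,n),\qquad\partial\tau=0,\qquad N=n^2\tau_n,\qquad\rho\sim(n\partial_n+1)^2\tau .
\]
By Lemma~\ref{gen}(iv), $(n\partial_n+1)^2\tau=\const+\partial\chi(u,z)$. Therefore
\[
\tau=\const+X\chi+\tfrac14n\chi_z+(\tau_1+\tau_2\log n)/n,\qquad\tau_i=\tau_i(u,z).
\]
In the equation $\partial\tau=0$, the terms $n^2$ and $n$ show that $\chi_z$ is constant and $\chi_u=0$. The other terms show that $\tau_1,\tau_2$ are constant. Hence $N=c_0+c_1n^2+c_2\log n$, and $c_2=0$ by Lemma~\ref{long}. A shift and a scaling lead to \eqref{N4}.
\end{proof}

This completes the proof of Theorem~\ref{main}.

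\section{Integrability of the equations in Theorem~\ref{main}}\label{s7}

\begin{theorem}\label{suff}
All twelve families of Theorem~\ref{main} are $S$-integrable. Equations \eqref{B1}--\eqref{B6} and \eqref{N1}--\eqref{N4} have infinitely many linearly independent local conservation laws.
\end{theorem}

We use the Boussinesq, Kaup--Broer and Landau--Lifshitz systems
\begin{gather}
U_t=V_x,\qquad V_t=U_{xxx}+2UU_x;\label{Bq}\\
U_t=-U_{xx}+(U^2+2V)_x,\qquad V_t=V_{xx}+2(UV)_x;\label{KB}\\
U_t=U_{xx}-2\frac{U_x^2+r(U)}{U-V}+\frac{r'(U)}2,\qquad V_t=-V_{xx}-2\frac{V_x^2+r(V)}{U-V}-\frac{r'(V)}2,\label{LL}
\end{gather}
where $r$ is a polynomial of degree at most four. These classical systems have non-degenerate formal recursion and symplectic operators and infinitely many local conservation laws \cite{Olv,MSY,ASY}. Their linearisations are diagonalisable with $\Phi_{1,2}=\pm D^2+\cdots$; for \eqref{Bq} see \cite[Remark 4]{HS}.

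\begin{lemma}\label{pull}
Let a differential substitution $\Psi$ map \eqref{sys} to a two-component system with such a diagonalisation. Suppose that for each $i=1,2$ some component of $\Psi$ has a linearisation $X_0+X_1D_t$ with $X_0+X_1T_i\ne0$. If the target system is $S$-integrable, or has infinitely many conservation laws, then the same holds for \eqref{sys}.
\end{lemma}

\begin{proof}
Let primes refer to the target system. The matrix $X=\mathbf T'^{-1}\Psi_*\mathbf T$ satisfies $X_{ij,t}=\Phi'_iX_{ij}-X_{ij}\Phi_j$. The leading term shows that $X_{ij}=0$ for $i\ne j$. By hypothesis neither column vanishes, so $X$ and $\Psi_*$ are invertible. Then $L=X_{11}^{-1}L'X_{11}$ and $J=X_{11}^+J'X_{22}$ satisfy \eqref{LJ}. Variational derivatives of conserved densities are pulled back by $\Psi_*^+$, whose kernel is finite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suff}]
Direct differentiation shows that the following substitutions lead to \eqref{Bq}:
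\begin{align*}
\eqref{B1}:\ &U=y, && V=v_1;\\
\eqref{B2}:\ &U=z, && V=v;\\
\eqref{B3}:\ &U=v+z^2+\sqrt{-3}\,y, && V=y_1+2zv+\tfrac23z^3+\sqrt{-3}\,v_1;\\
\eqref{B5}:\ &U=2w, && V=4z-2w_1;\\
\eqref{B6}:\ &U=2(y+w_1-zw), && V=2(z+w)_t-2(yw-zw_1)-\tfrac43(w^3-z^3).
\end{align*}
For \eqref{B4} put $C=v/z$, $\xi=y/z$ and $\chi=3\sqrt{-c_1}\,z-2\xi$. Then
\[
\xi_t=D(C_x+C\xi),\qquad C_t=D\big(\xi_x-\hf\xi^2-\hf C^2+\hf c_1z^2-c_2/z\big),
\]
and a substitution to \eqref{Bq} is
\begin{align*}
U&=\hf(C^2-\xi^2+c_1z^2+c_2/z)+\chi_x,\\
V&=C\xi_x-\xi C_x-C\xi^2-\tfrac13C^3+C\big(c_1z^2-\hf c_2/z\big)+\chi_t .
\end{align*}
The substitutions to \eqref{KB} are
\begin{align*}
\eqref{N1}:\ &U=z, && V=\hf(v+y-z^2);\\
\eqref{N2}:\ &U=(v-y+c_1z^2)/(2z), && V=\hf c_1(v+y-c_1z^2)+c_2z .
\end{align*}
Since $T_1=D^2+AD+a+\cdots$ and $T_2=-D^2+\cdots$, the leading terms show that Lemma~\ref{pull} applies, except to \eqref{N2} with $c_1=c_2=0$. The substitution $u\to u_1$ maps \eqref{N4} to \eqref{N2} with $c_1=0$, $c_2=\hf\epsilon$, and the lemma applies to it as well.

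Eliminating $V$ from \eqref{LL} gives the Euler--Lagrange equation for
\[
\frac{(U_t-U_{xx}-\hf r')^2}{2(U_x^2+r)}-\frac{r''}6
\]
(cf.\ \cite[(1.5)]{CH}). For $r=0$ this is \eqref{N3} with $\epsilon=0$. Otherwise put $U=\varphi(u)$, where $\varphi'^2=r(\varphi)$. Up to a divergence the Lagrangian becomes
\[
\frac{v^2+y^2}{2(z^2+1)}-\hf s\big(z^2+\tfrac13\big),\qquad s=2\{\varphi,u\},
\]
which is the Lagrangian of \eqref{N3} with $\epsilon=1$. The non-constant solutions of $s'''+4ss'=0$ are $s=-12\wp(2(u-c))$, with $\wp$ possibly degenerate. They arise from $\varphi=\wp(u-c)$. The constant solutions arise from $\varphi=e^{ku}$ and $\varphi=u$.

Systems \eqref{T1} and \eqref{T2} have the form
\begin{equation}\label{trian}
u_t=-K_*^+(u)+P(w),\qquad w_t=K[w].
\end{equation}
The linearisation is triangular, so it is diagonalised with $\Phi_1=-K_*^+$ and $\Phi_2=K_*$. Thus \eqref{LJ} holds with $J=1$. We take $L=D$ for \eqref{T1}, and for \eqref{T2} the adjoint of the Burgers recursion operator $D(D-w)D^{-1}$.

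Finally, \eqref{N2} with $c_1=c_2=0$ is \eqref{T2} with $P=0$. It has the conserved density $uY$ for each symmetry $Y$ of the Burgers equation.
\end{proof}

The triangular families resemble the Bakirov type systems studied in~\cite{BSW}. We treat them by a resonance argument in the spirit of~\cite{ZS}.

\begin{theorem}\label{tri}
Let $P''\ne0$. System \eqref{T1} has infinitely many linearly independent conservation laws if and only if $P'''=0$. System \eqref{T2} has only finitely many.
\end{theorem}

\begin{proof}
Let $\omega$ be conserved for \eqref{trian}. Then $Y=\delta\omega/\delta u$ satisfies $Y_t=K_*Y$. If $u_j$ were the highest derivative of $u$ in $Y$, the coefficient of $u_{j+2}$ would give $2Y_{u_j}=0$. So $Y$ is a symmetry of $w_t=K$, and $\omega\sim uY-Z[w]$. Conservation means that
\begin{equation}\label{PY}
P(w)Y\sim Z_t .
\end{equation}
The symmetries of the heat and Burgers equations are well known~\cite{Olv}. For \eqref{T1}, $Y=\Omega(D)w+\const$, where $\Omega$ is a polynomial. For \eqref{T2}, $Y=w_\tau$, where $w=-\psi_x/\psi$, $\psi_t=-\psi_{xx}$, $\psi_\tau=\Omega(D)\psi$ and $\Omega(0)=0$.

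The function $\eta=\delta Z/\delta w$ satisfies $\eta_t+K_*^+\eta=\delta(PY)/\delta w$. Differentiating in $w_{j+2}$ expresses $2\eta_{w_j}$ through the right hand side and the $\eta_{w_i}$ with $i>j$. Hence $\eta$ is constant if $Y=0$. In general $\eta$ is polynomial in $w_1,w_2,\dots$, and also in $w$ if $P$ is a polynomial. We can choose $Z$ of the same kind.

Suppose that there are infinitely many conservation laws. Then \eqref{PY} holds with $n=\deg\Omega\ge6$. Let $k_1,\dots,k_4$ be the roots of $k^4=\lambda^3k+\lambda^4$, where $\lambda\neq0$. Their sum and their sum of squares vanish. By Newton's recurrence, $\sum k_i^n$ is a positive multiple of $\lambda^n$. Put
\[
\mathcal E=\sum_i\varepsilon_i\exp(k_ix-k_i^2t).
\]
The coefficient of $\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4$ in a function of $\mathcal E$ and its derivatives is independent of $x,t$. So it vanishes for any total $x$- or $t$-derivative.

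The terms of \eqref{PY} with the most derivatives show that $Pw_n$ is equivalent to a $t$-derivative along $w_t=-w_2$. At $w=c+\mathcal E$, its coefficient is $P'''(c)\sum k_i^n$. Therefore $P'''=0$.

For \eqref{T2}, now put $\psi=1+\mathcal E$. The coefficients of $w$, $w^2$ and $w^3$ are $0$, $0$ and $18\lambda^3$. So the coefficient of $PY=D_\tau\int P\,dw$ is $3P''\lambda^3\sum\Omega(k_i)$. This is non-zero for generic $\lambda$, contrary to \eqref{PY}.

Conversely, consider \eqref{T1} with quadratic $P$, and let $\Omega=k(k^3+\frac32c_1k)^j$. Modulo $\operatorname{Im}D$, cubic differential polynomials correspond to polynomials in $e_2,e_3$, the elementary symmetric functions of $k_1,k_2,k_3$ with $\sum k_i=0$. Up to terms of lower degree in $w$, $D_t$ acts as multiplication by $2e_2-3c_1$. When this factor vanishes, $\sum\Omega(k_i)=e_3^j\sum k_i=0$. So the factor divides the symbol of $w^2Y$. On quadratic differential polynomials, whose symbols are polynomials in $k^2$, $D_t$ acts in the same way as $-2(k^2+c_1)$. Thus \eqref{PY} can be solved up to a combination of $1,w,w^2$. Any four values of $j$ therefore give a conservation law with $Y\ne0$.
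\end{proof}

\section{Summary and concluding remarks}

We have found all $S$-integrable equations \eqref{sys} and verified that each listed equation satisfies the whole sequence of canonical conditions. The classification uses only $C_0$--$C_7$ and, in one branch, $C_9$. When $g$ depends on $u_2$ or $v$, the non-triangular equations are exactly \eqref{B5}, \eqref{B6} and \eqref{N4}.

The triangular families bear on the question, raised in~\cite{HS}, of why the general case is hard. No number of canonical conditions can determine $g$, because the function $P$ stays arbitrary. By Theorem~\ref{tri}, these conditions are also insufficient for the existence of infinitely many conservation laws.

Equations with a non-constant separant, and equations or densities that depend explicitly on $x$ and $t$, are not covered here.

\end{document}
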